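\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\spinc}{\ensuremath{\mathrm{Spin}^c}}

\begin{document}

\title[Cobordant knots and complex spin structures]
{Cobordant knots and complex spin structures on three--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deloup and Massuyeau classified closed three--manifolds with a complex spin structure, up to
Borromean surgery, by their linking quadratic functions. We give a short proof of this classification.
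It rests on the fact that a Borromean surgery replaces a surgery knot by another knot cobounding a
genus one surface with it. We do not use Matveev's theorem, the Murakami--Nakanishi theorem, the stable
classification of lattices by their discriminants, or any combinatorial description of complex spin
structures.
\end{abstract}

\maketitle

A Borromean surgery, or $Y$--surgery, cuts a genus $3$ handlebody out of a $3$--manifold and puts it
back by a certain diffeomorphism which is trivial in homology. The finite type invariants of Goussarov
and Habiro \cite{Goussarov,Habiro,GGP} are built on this move. Matveev \cite{Matveev} proved that a
closed oriented $3$--manifold $M$ is determined, up to $Y$--surgeries, by the group $H_1(M)$ and its
linking pairing $\lambda_M$. Deloup and Massuyeau \cite{DM} extended the move to manifolds carrying a
complex spin structure, or \spinc--structure, $\sigma$. They classified the resulting
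\emph{$Y^c$--equivalence} by means of the \emph{linking quadratic function}
$$\phi_{M,\sigma}\colon H_2(M;\Q/\Z)\longrightarrow \Q/\Z .$$
The purpose of this paper is to give a simpler proof of their result.\\

The statement needs some notation. We write $c(\sigma)\in H^2(M)$ for the Chern class,
$P\colon H_1(M)\to H^2(M)$ for Poincar\'e duality, $\bullet$ for intersection pairings, and
$B\colon H_2(M;\Q/\Z)\to\Tors H_1(M)$ for the Bockstein homomorphism. An isomorphism
$\psi\colon H_1(M)\to H_1(M')$ has an adjoint $\psi^\sharp\colon H_2(M';\Q/\Z)\to H_2(M;\Q/\Z)$,
characterized by
$$x\bullet\psi^\sharp(m')=\psi(x)\bullet m'.$$
Homomorphic sections $s$ and $s'$ of the Bockstein homomorphisms of $M$ and $M'$ are
\emph{$\psi$--compatible} if $s=\psi^\sharp s'\psi$ on $\Tors H_1(M)$. The \emph{Gauss sum} of a
$\Q/\Z$--valued function $q$ on a finite group is $\gamma(q)=\sum_x e^{2\pi i q(x)}$.

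\begin{maintheorem}[Deloup--Massuyeau {\cite[Theorem 2]{DM}}]\label{th:main}
For closed connected oriented \spinc\ $3$--manifolds $(M,\sigma)$ and $(M',\sigma')$, each of the
three conditions below implies the other two.
\begin{enumerate}
\item $(M,\sigma)$ is $Y^c$--equivalent to $(M',\sigma')$.
\item Some isomorphism $\psi\colon H_1(M)\to H_1(M')$ satisfies
$\phi_{M',\sigma'}=\phi_{M,\sigma}\circ\psi^\sharp$.
\item Some isomorphism $\psi\colon H_1(M)\to H_1(M')$ preserves the linking pairings, sends
$P^{-1}c(\sigma)$ to $P^{-1}c(\sigma')$, and admits $\psi$--compatible sections $s,s'$ with
$\gamma(\phi_{M,\sigma}\circ s)=\gamma(\phi_{M',\sigma'}\circ s')$.
\end{enumerate}
Furthermore, every $\psi$ as in $(2)$ is induced by a sequence of $Y^c$--surgeries and
\spinc--diffeomorphisms.
\end{maintheorem}

On the way we reprove Matveev's theorem, in the sharper form due to Moussard.

\begin{maintheorem}[Matveev \cite{Matveev}, Moussard \cite{Moussard}]\label{th:realization}
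Let $M$ and $M'$ be closed connected oriented $3$--manifolds. Every isomorphism $H_1(M)\to H_1(M')$
which preserves the linking pairings is induced by a sequence of $Y$--surgeries and diffeomorphisms.
\end{maintheorem}

The proof of Theorem \ref{th:main} in \cite{DM} follows the \spinc--structure at every stage. It
encodes the structure by integers attached to a surgery link and sets up a Kirby calculus for such
links. The effect of a $Y^c$--surgery on these integers is found by reduction to the spin case
\cite{Mas}, through a theorem of Kaplan. Two substantial results are then applied: the stable
classification of possibly degenerate lattices with a characteristic form \cite{DM1}, and the theorem
of Murakami and Nakanishi on $\Delta$--moves \cite{MN}. The usual proof of Matveev's theorem has the
same outline; see \cite[Theorem 3.4]{Survey} and the introduction of \cite{Moussard}. The more direct
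of Moussard's two proofs of Theorem \ref{th:realization} replaces the lattice theory by a topological
construction, but it relies on \cite{MN} and on Matveev's theorem for homology spheres.

We need none of these results, for three reasons.
\begin{itemize}
\item[$\centerdot$] Surgeries along two knots which cobound a surface differ by $Y$--surgeries. If two
links with the same linking matrix are suitably placed with respect to each other, their corresponding
components cobound surfaces and can be exchanged one at a time.
\item[$\centerdot$] The invariance of $\phi_{M,\sigma}$ under $Y^c$--surgery follows from its
definition, by gluing two $4$--manifolds along a handlebody.
\item[$\centerdot$] The function $\phi_{M,\sigma}$ determines $\sigma$. So a sequence of $Y$--surgeries
inducing the right map on $H_1$ automatically ends at the right \spinc--structure.
\end{itemize}
Besides basic algebraic topology and the standard descriptions of the move (\S\ref{subsec:Y}), we use
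the existence of surgery presentations, handle slides, and the diagonalization of odd indefinite
unimodular forms.

Several ingredients come from earlier work. The relation between $Y$--graphs and genus one surfaces
belongs to clasper calculus \cite{Habiro,GGP} and is developed by Conant and Teichner \cite{CT}. Lemma
\ref{lem:sphere} is Moussard's \cite[Proposition 4.1]{Moussard}; we follow her idea, arranged so that
degenerate matrices need no separate treatment. Homology spheres are handled through diagonal linking
matrices, as in \cite[\S 4]{AL}. The gluing in Proposition \ref{prop:invariance} is the one that
Massuyeau used for the Rochlin invariant \cite[Proposition 1]{Mas}. The third point above has a
counterpart for lattices in \cite[\S 3]{DM1}, and the involution in \S\ref{subsec:23} is that of
\cite[\S 4]{DM1}, which we apply directly to $H_1$. What we contribute is the proof of Lemma
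\ref{lem:matrix} by exchange of components, the direct proof of invariance, and the assembly of these
pieces into a self-contained argument.\\

Section \ref{sec:quad} defines $\phi_{M,\sigma}$ and proves the three identities that we need. Section
\ref{sec:move} recalls the surgery move and shows that it preserves $\phi_{M,\sigma}$. Theorem
\ref{th:realization} is proved in Section \ref{sec:realization}, where \spinc--structures play no
part, and Theorem \ref{th:main} is proved in Section \ref{sec:proof}.

\section{The linking quadratic function}\label{sec:quad}

In this section we recall the definition of $\phi_{M,\sigma}$. The facts stated here are known
\cite[\S 2]{DM}, and we prove them directly.

\subsection{Conventions and duality}

Manifolds are smooth, compact and oriented, and boundaries are oriented with the outward normal first.
Closed $3$--manifolds are connected, and diffeomorphisms preserve orientations. Coefficients are
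integral unless indicated. We represent \spinc--structures by principal bundles lifting the stabilized
frame bundle. When they exist, they form an affine space over $H^2$, with $c(\sigma+y)=c(\sigma)+2y$.

Let $M$ be a closed $3$--manifold. The pairing $x\bullet m=\langle Px,m\rangle$ identifies
$H_2(M;\Q/\Z)$ with $\Hom(H_1(M),\Q/\Z)$, so it is nondegenerate in both variables. The map $B$ is
onto $\Tors H_1(M)$. Its kernel is the image of $H_2(M;\Q)$, which is divisible; hence $B$ has
sections. The linking pairing is the nonsingular symmetric pairing on $\Tors H_1(M)$ given by
$\lambda_M(x,Bm)=x\bullet m$. We put
$$b_M(m,n)=\lambda_M(Bm,Bn)=Bm\bullet n \qquad \text{for } m,n\in H_2(M;\Q/\Z).$$

\begin{lemma}\label{lem:adjoint}
An isomorphism $\psi\colon H_1(M)\to H_1(M')$ preserves the linking pairings if and only if
$\psi B\psi^\sharp=B$, and this holds if and only if $\psi^\sharp$ carries $b_{M'}$ to $b_M$.
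\end{lemma}

\begin{proof}
For $x\in\Tors H_1(M)$ and $m,n\in H_2(M';\Q/\Z)$, the definitions give
$$\lambda_M(x,B\psi^\sharp m)=\lambda_{M'}(\psi x,Bm),\qquad
b_M(\psi^\sharp m,\psi^\sharp n)=(\psi B\psi^\sharp m)\bullet n .$$
The first equivalence follows from the first identity, since $B\psi^\sharp$ is onto and $\lambda_{M'}$
is nondegenerate. The second follows from the second identity, since $\bullet$ is nondegenerate.
\end{proof}

\subsection{Definition and properties}

Let $\sigma$ be a \spinc--structure on $M$ and let $m\in H_2(M;\Q/\Z)$. A \emph{filling} of
$(M,\sigma,m)$ is a triple $(W,\alpha,w)$, where $W$ is a $4$--manifold with boundary $M$, $\alpha$ is
a \spinc--structure on $W$ extending $\sigma$, and $w\in H_2(W;\Q)$ has the same image as $m$ in
$H_2(W;\Q/\Z)$. One sets
\begin{equation}\label{eq:phi}
\phi_{M,\sigma}(m)=\tfrac12\big(\langle c(\alpha),w\rangle-w\bullet w\big) \bmod 1 .
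\end{equation}

\begin{lemma}\label{lem:filling}
Fillings exist, and \eqref{eq:phi} is the same for all of them.
\end{lemma}

\begin{proof}
Let $W$ be the trace of a surgery presentation of $M$. It has a \spinc--structure because $H^3(W)=0$.
Since $H_1(W)=0$, the maps $H^2(W)\to H^2(M)$ and $H_2(W;\Q)\to H_2(W;\Q/\Z)$ are onto. So $\alpha$
and $w$ exist.

Two fillings $(W_1,\alpha_1,w_1)$ and $(W_2,\alpha_2,w_2)$ glue to a closed \spinc--manifold
$(W_1\cup -W_2,\alpha)$. There, the class $u=w_1-w_2$ reduces to $m-m=0$ modulo $\Z$, so it comes from
an integral class. By Wu's formula, the number
$$\langle c(\alpha),u\rangle-u\bullet u=\big(\langle c(\alpha_1),w_1\rangle-w_1\bullet w_1\big)
-\big(\langle c(\alpha_2),w_2\rangle-w_2\bullet w_2\big)$$
is an even integer.
\end{proof}

\begin{lemma}\label{lem:identities}
For $m,n\in H_2(M;\Q/\Z)$ and $x\in H_1(M)$, we have
\begin{align}
\phi_{M,\sigma}(m+n)-\phi_{M,\sigma}(m)-\phi_{M,\sigma}(n)&=b_M(m,n),\label{eq:polar}\\
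\phi_{M,\sigma}(m)-\phi_{M,\sigma}(-m)&=P^{-1}c(\sigma)\bullet m,\label{eq:defect}\\
\phi_{M,\sigma+Px}(m)-\phi_{M,\sigma}(m)&=x\bullet m.\label{eq:affine}
\end{align}
In particular, $\phi_{M,\sigma}$ determines $\sigma$.
\end{lemma}

\begin{proof}
Take $W$ as in the previous proof, and let $w,w'\in H_2(W;\Q)$ lift $m,n$. The left side of
\eqref{eq:defect} is $\langle c(\alpha),w\rangle\equiv\langle c(\sigma),m\rangle$. If $y\in H^2(W)$
extends $Px$, then $\alpha+y$ extends $\sigma+Px$, and the left side of \eqref{eq:affine} is
$\langle y,w\rangle\equiv x\bullet m$.

The left side of \eqref{eq:polar} is $-w\bullet w'$. Represent $m$ by a rational chain $C$ in $M$ with
integral boundary, so that $Bm=[\partial C]$. Choose an integral chain $D$ in $W$ with
$\partial D=\partial C$. We may take $w=[C-D]$, whose image in $H_2(W,M;\Q)$ is $-[D]$. Then, modulo $1$,
$$-w\bullet w'=D\bullet w'\equiv \partial D\bullet n=Bm\bullet n .$$
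The last assertion follows from \eqref{eq:affine} and the nondegeneracy of $\bullet$.
\end{proof}

\section{Borromean surgery and complex spin structures}\label{sec:move}

This section recalls the $Y$--surgery and $Y^c$--surgery moves, and proves that the linking quadratic
function is unchanged by the latter.

\subsection{Review of the $Y$--surgery move}\label{subsec:Y}

A $Y$--surgery on $M$ is the surgery along a standard six--component framed link in an embedded genus
$3$ handlebody $H$. The link consists of $0$--framed Borromean rings $O_1,O_2,O_3$ and of three
\emph{leaves}. The $i$--th leaf clasps $O_i$ and runs once along the $i$--th handle of $H$. The move
has two other standard descriptions.

\begin{itemize}
\item[(Y1)] A $Y$--surgery removes $H$ and glues it back by a diffeomorphism $h$ of $\partial H$ which
acts trivially on $H_1(\partial H)$. See \cite{Matveev} or \cite[\S 1]{Mas}.
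\item[(Y2)] Let $F\subset M$ be an embedded once--punctured torus, and let $K$ be a framed knot meeting
$F$ transversely in a single interior point. Frame $\partial F$ by $F$. Then the surgery along
$K\cup\partial F$ is a $Y$--surgery, for which $H$ is a regular neighborhood of $F\cup K$.
\end{itemize}

Description (Y2) is the usual two--component form of the link \cite[\S 2]{Mas}, which is obtained as
follows. Draw $O_1$ as the boundary of a disk with two bands, passing once through $O_2$ and once
through $O_3$ respectively. Slide these bands over the second and third leaves. Then $O_2$ and $O_3$
are $0$--framed meridians of these leaves, and the two pairs cancel. There remain the first leaf $K$
and the boundary of a once--punctured torus $F$, whose bands run along the other two handles of $H$.
Every pair $(F,K)$ as in (Y2) is an embedded copy of this model. Indeed, its neighborhood is
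$F\times[-1,1]$ with a $1$--handle joining the two sides, and the framing of $K$ specifies how to
parametrize this handle.

Write $M=X\cup H$, and write the result of the surgery as $M'=X\cup H'$, where $H'$ is a second copy
of $H$ attached through $h$. By Mayer--Vietoris, $H_1(M)$ and $H_1(M')$ are both the quotient of
$H_1(X)$ by the image of
$$\Lambda=\ker\big(H_1(\partial H)\to H_1(H)\big).$$
The resulting isomorphism $\Phi\colon H_1(M)\to H_1(M')$ is said to be \emph{induced} by the surgery.
It sends the class of any curve in $X$ to the class of the same curve. A \emph{$Y$--sequence} is a
finite sequence of $Y$--surgeries and diffeomorphisms; by composition, it induces an isomorphism on $H_1$.

\subsection{The $Y^c$--surgery move}\label{subsec:Yc}

Let $\sigma$ be a \spinc--structure on $M$, and choose a spin structure $t$ on $\partial H$. Since
$H^2(H)=0$, the restriction of $\sigma$ to $\partial H$ has zero Chern class. So $\sigma$ is
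represented by a bundle which, over $\partial H$, is the one induced by $t$. Spin structures on a
surface correspond naturally to quadratic forms on its mod $2$ homology \cite{Johnson}. Hence $h$
preserves $t$, and thereby lifts to this bundle. Regluing by the lift gives a \spinc--structure
$\sigma'$ on $M'$.

The passage from $(M,\sigma)$ to $(M',\sigma')$ is the \emph{$Y^c$--surgery} of \cite[\S 3.2]{DM}.
These moves and the \spinc--diffeomorphisms generate the \emph{$Y^c$--equivalence}.

\begin{proposition}\label{prop:invariance}
For any choices in the above construction, $\phi_{M',\sigma'}=\phi_{M,\sigma}\circ\Phi^\sharp$.
\end{proposition}

\begin{proof}
Consider the closed $3$--manifold $Z=H'\cup -H$. The group $H_1(Z)=H_1(\partial H)/\Lambda$ is free,
so every class in $H_2(Z;\Q/\Z)$ lifts to $H_2(Z;\Q)$. The bundles over $H'$ and $H$ glue to a
\spinc--structure $\zeta$ on $Z$, and we first check that
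\begin{equation}\label{eq:zero}
\langle c(\zeta),v\rangle=0\quad\text{for all } v\in H_2(Z;\Q).
\end{equation}
The spin structure $t$ trivializes the determinant line bundle along $\partial H$, which gives a
relative Chern class in $H^2(H,\partial H)$. Cut $v$ along $\partial H$ into two classes of
$H_2(H,\partial H;\Q)$, one for each half of $Z$. The left side of \eqref{eq:zero} is the difference
of the values of the relative Chern class on them. These two classes have the same boundary because
$h_*$ is the identity, so they are equal because $H_2(H;\Q)=0$. This proves \eqref{eq:zero}.

Now represent $m'\in H_2(M';\Q/\Z)$ by a cycle $C+C'$, with $C$ in $X$ and $C'$ in $H'$. The cycle
$\partial C'$ of $\partial H$ bounds in $H'$, so it also bounds a $\Q/\Z$--chain $C_0$ in $H$. Put
$$m=[C+C_0]\in H_2(M;\Q/\Z),\qquad z=[C'-C_0]\in H_2(Z;\Q/\Z).$$
The classes $m$ and $m'$ have the same intersection with every curve in $X$, so $m=\Phi^\sharp m'$.

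Take a filling $(W,\alpha,w)$ of $(M,\sigma,m)$, a \spinc\ $4$--manifold $V$ with boundary
$(Z,\zeta)$, and a lift $v\in H_2(Z;\Q)$ of $z$. Glue $W$ and $V$, with their bundles, along $H$. The
result is a \spinc--manifold $(W',\alpha')$ with boundary $(M',\sigma')$. In $W'$ we have $m'=m+z$, so
$(W',\alpha',w+v)$ is a filling of $(M',\sigma',m')$. The class $v$ can be pushed to any level of a
collar of $Z$ in $V$, whence $v\bullet v=v\bullet w=0$. By this and \eqref{eq:zero}, formula
\eqref{eq:phi} has the same value for $(W',\alpha',w+v)$ as for $(W,\alpha,w)$.
\end{proof}

\begin{remark}
By Lemma \ref{lem:identities}, it follows that $\sigma'$ does not depend on the choices. So we need not
quote this fact from \cite{DM}.
\end{remark}

\section{Realization of isomorphisms by Borromean surgeries}\label{sec:realization}

This section proves Theorem \ref{th:realization}. Links are ordered and oriented, and $N_L$ denotes
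the result of surgery on $N$ along a framed link $L$.

\subsection{Surgery along cobordant knots}

\begin{lemma}\label{lem:cobordism}
Let $S$ be a connected oriented surface embedded in a closed $3$--manifold $N$. Suppose that its
boundary consists of two knots $J$ and $J'$, and frame them by $S$. Then there is a $Y$--sequence from
$N_J$ to $N_{J'}$ which sends the homology class of each curve in $N\setminus S$ to the class of the
same curve.
\end{lemma}

\begin{proof}
After adding a small handle if necessary, $S$ can be cut into a succession of twice--punctured tori.
So we may assume that $S$ has genus one. In $N_J$, a meridian disk of the new solid torus caps off
$S$, giving a once--punctured torus $F$ with $\partial F=J'$. The core $K$ of the new solid torus meets
$F$ exactly once. Frame $K$ so that surgery along it gives back $N$. Then surgery on $N_J$ along
$K\cup\partial F$ gives $N_{J'}$, and it is a $Y$--surgery by (Y2). Nothing has changed outside a
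regular neighborhood of $S$.
\end{proof}

\begin{lemma}\label{lem:matrix}
Let $L$ and $L'$ be framed links in $S^3$ with the same linking matrix $(a_{ij})$. Then there is a
$Y$--sequence from $S^3_L$ to $S^3_{L'}$ which sends, for each $i$, the class of the meridian of $L_i$
to that of the meridian of $L'_i$.
\end{lemma}

\begin{proof}
Start with $L$ and $L'$ in disjoint balls. Pushing a finger of $L'_j$ across $L_i$ is an isotopy of
$L'$. It changes $\lk(L_i,L'_j)$ by $\pm1$, with the sign we like, and changes no other linking number.
We can therefore arrange that
$$\lk(L_i,L'_j)=a_{ij}\quad\text{for all $i$ and $j$, including } i=j.$$
We now replace $L_k$ by $L'_k$, for $k=1,2,\dots$ in turn. At the $k$--th step, let $R$ be the framed
link formed by the $L'_i$ with $i<k$ and the $L_i$ with $i>k$.

The knots $L_k$ and $L'_k$ have the same linking number $a_{ki}$ with the component of $R$ of index
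$i$. So a connected Seifert surface of $L_k\cup -L'_k$ meets each component of $R$ algebraically zero
times. Tubing along $R$, we get such a surface $S$ disjoint from $R$. The push--off $L_k^+$ of $L_k$
normal to $S$ misses $S$, so that
$$\lk(L_k^+,L_k)=\lk(L_k^+,L'_k)=a_{kk}.$$
Thus $S$ induces the given framing on $L_k$, and likewise on $L'_k$. Lemma \ref{lem:cobordism}, with
$N=S^3_R$, gives a $Y$--sequence from $S^3_{R\cup L_k}$ to $S^3_{R\cup L'_k}$.

It remains to follow the meridians. Those of $R$ miss $S$. Take an arc in $S$ from $L_k$ to $L'_k$,
and a thin disk transverse to $S$ containing this arc in its interior. The boundary of the disk misses
$S$ too. It is a meridian of $L_k$ in the link $R\cup L_k$, and a meridian of $L'_k$ in the link
$R\cup L'_k$.
\end{proof}

\subsection{Presentations with a prescribed linking matrix}\label{subsec:presentation}

Let $\psi\colon H_1(M)\to H_1(M')$ be an isomorphism preserving the linking pairings. Write $M=S^3_L$,
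where $L$ has $n$ components, meridians $\mu_1,\dots,\mu_n$ and linking matrix $A=(a_{ij})$. For
$x\in\Z^n$ we put $\mu(x)=\sum x_i\mu_i$, and we use the same notation for other families of $n$ curves.

The map $\mu\colon\Z^n\to H_1(M)$ is onto, with kernel $A\Z^n$. The preimage of the torsion subgroup is
$T=\Z^n\cap A\Q^n$, which is a direct summand of $\Z^n$. It carries the symmetric $\Q$--valued form
$$\ell_A(Au,Av)=-u\cdot Av \qquad (u,v\in\Q^n,\ \ Au,Av\in\Z^n).$$
By the classical formula for the linking pairing of a surgered manifold, which is the computation of
$-w\bullet w'$ in Lemma \ref{lem:identities}, we have $\lambda_M(\mu(x),\mu(y))=\ell_A(x,y)\bmod 1$.

\begin{lemma}\label{lem:sphere}
The manifold $M'$ is obtained from an integral homology sphere $\Sigma$ by surgery along a framed link
$L'$, whose linking matrix is $A$ and whose $i$--th meridian represents $\psi(\mu_i)$.
\end{lemma}

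\begin{proof}
Choose a framed link $K$ in $M'$ with $[K_i]=\psi(\mu_i)$. Let $E$ be its exterior, and let
$m_i,l_i\subset\partial E$ be the meridian and the framing longitude of $K_i$. Rational linking numbers
in $M'$ define a symmetric form on $T$,
$$\ell(x,y)=\lk\big(K(x),l(y)\big).$$
Since $\psi$ preserves the linking pairings, $\ell_A-\ell$ has integer values. Since $T$ is a direct
summand, $\ell_A-\ell$ extends to an integral symmetric form on $\Z^n$. Now a change of the framing of
$K_i$ adds $\pm x_iy_i$ to $\ell(x,y)$, and a crossing change between $K_i$ and $K_j$ adds
$\pm(x_iy_j+x_jy_i)$, with the signs we like. So we may assume that $\ell=\ell_A$.

We claim that
\begin{equation}\label{eq:relation}
l(Ax)=-m(x)\quad\text{in } H_1(E),\qquad\text{for all } x\in\Z^n.
\end{equation}
The cycle $l(Ax)$ bounds a $2$--chain $C$ in $M'$. Put $r_i=K_i\bullet C$. Puncturing $C$ along $K$
shows that $l(Ax)=m(r)$ in $H_1(E)$. For $y\in T$, we have
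$$y\cdot r=K(y)\bullet C=\ell_A(y,Ax)=-y\cdot x .$$
So the linear form $y\mapsto y\cdot(r+x)$ factors through $\Z^n/T\cong H_1(M')/\Tors$. By Poincar\'e
duality, some closed surface in $M'$ has intersection $r_i+x_i$ with each $K_i$. Puncturing this
surface shows that $m(r+x)=0$ in $H_1(E)$, and \eqref{eq:relation} follows.

As the $K_i$ generate $H_1(M')$, the $m_i$ and $l_i$ generate $H_1(E)$. By \eqref{eq:relation}, the
$l_i$ alone do so. Hence $\Sigma=M'_K$ is a homology sphere. Let $L'$ consist of the cores of the new
solid tori, oriented and framed so that $L'_i$ has meridian $l_i$ and longitude $-m_i$. Then
$\Sigma_{L'}=M'$, and $l_i$ represents $\psi(\mu_i)$. Finally, \eqref{eq:relation} reads
$-m_i=\sum_j a_{ij}l_j$, which says that the linking matrix of $L'$ is $A$.
\end{proof}

\subsection{Proof of Theorem \ref{th:realization}}

Keep the notation of \S\ref{subsec:presentation}, and write $\Sigma=S^3_U$. The linking matrix $D$ of
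$U$ is unimodular. Adding two distant unknots with framings $+1$ and $-1$ makes it odd and indefinite.
Every odd indefinite unimodular symmetric form over $\Z$ has an orthogonal basis
\cite[Ch.~V, Theorem 4]{Serre}, and changes of basis are realized by handle slides and reversals of
orientation. So we may assume that $D$ is diagonal, with entries $\pm1$.

Isotope $L'\subset\Sigma$ into $S^3\setminus U$. Sliding $L'_i$ over $U_j$ is an isotopy in $\Sigma$.
It changes $\lk(L'_i,U_j)$ by $\pm1$ and does not affect the other linking numbers between $L'$ and
$U$. We use it to make all these numbers zero. Each $L'_i$ then bounds a surface in $S^3\setminus U$,
so the linking matrix of $L'$ is the same in $S^3$ as in $\Sigma$. Thus $M'=S^3_{L'\cup U}$, and
$L'\cup U$ has linking matrix $A\oplus D$.

On the other hand, $M=S^3_{L\cup U_0}$, where $U_0$ is a distant trivial link with linking matrix $D$.
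Lemma \ref{lem:matrix} gives a $Y$--sequence from $M$ to $M'$ which sends each $\mu_i$ to the meridian
of $L'_i$, that is, to $\psi(\mu_i)$. The $\mu_i$ generate $H_1(M)$, so this sequence induces $\psi$.
\qed

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We now compare the three conditions. Note first that an isomorphism $\psi$ as in $(2)$ preserves the
linking pairings, by \eqref{eq:polar} and Lemma \ref{lem:adjoint}.

\subsection{Conditions $(2)$ and $(3)$}\label{subsec:23}

Let $\psi$ be as in $(2)$. By \eqref{eq:defect} and the nondegeneracy of $\bullet$, it sends
$P^{-1}c(\sigma)$ to $P^{-1}c(\sigma')$. Choose any section $s'$ for $M'$. By Lemma \ref{lem:adjoint},
$s=\psi^\sharp s'\psi$ is a section for $M$. Then
$\phi_{M,\sigma}\circ s=\phi_{M',\sigma'}\circ s'\circ\psi$, so the Gauss sums agree and $(3)$ holds.

Conversely, let $\psi,s,s'$ be as in $(3)$. Consider the two functions
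$$q=\phi_{M,\sigma}\circ\psi^\sharp,\qquad q'=\phi_{M',\sigma'}$$
on $H_2(M';\Q/\Z)$. The compatibility of the sections gives $\gamma(qs')=\gamma(q's')$. By
\eqref{eq:polar} and Lemma \ref{lem:adjoint}, both $q$ and $q'$ are quadratic over $b_{M'}$, so
$\delta=q'-q$ is a homomorphism. By \eqref{eq:defect} and the hypothesis on Chern classes,
$2\delta(m)=\delta(m)-\delta(-m)=0$. Hence $\delta$ vanishes on the divisible group $\ker B$. As
$\lambda_{M'}$ is nonsingular, there is an $a\in\Tors H_1(M')$ such that
$$2a=0\qquad\text{and}\qquad \delta(m)=\lambda_{M'}(a,Bm)=a\bullet m .$$
Put $u=s'(a)$. Then $2u=0$ and $\delta(m)=b_{M'}(u,m)$, so that
\begin{equation}\label{eq:shift}
q'(m)=q(m+u)-q(u).
\end{equation}
Summing over the image of $s'$, we get $\gamma(q's')=e^{-2\pi i q(u)}\gamma(qs')$. This Gauss sum is
not zero: with $x$ and $y$ running over $\Tors H_1(M')$,
$$|\gamma(qs')|^2=\sum_y e^{2\pi i q(s'y)}\sum_x e^{2\pi i\lambda_{M'}(x,y)}=|\Tors H_1(M')| .$$
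Therefore $q(u)=0$, and $a\bullet u=b_{M'}(u,u)=q(2u)-2q(u)=0$.

The numbers $x\bullet u$ and $a\bullet m$ always lie in $\{0,\frac12\}$. Define an endomorphism
$\theta$ of $H_1(M')$ by the first formula below. It is an involution because $a\bullet u=0$, and its
adjoint is given by the second formula:
$$\theta(x)=\begin{cases}x&\text{if } x\bullet u=0,\\ x+a&\text{if } x\bullet u=\frac12,\end{cases}
\qquad\qquad
\theta^\sharp(m)=\begin{cases}m&\text{if } a\bullet m=0,\\ m+u&\text{if } a\bullet m=\frac12.\end{cases}$$
If $a\bullet m=0$, then $q(m)=q'(m)$. In the other case, $q(m+u)=q'(m)$ by \eqref{eq:shift}. So
$q'=q\circ\theta^\sharp$, and the isomorphism $\theta\psi$ satisfies $(2)$.

\subsection{Conditions $(1)$ and $(2)$}

Condition $(2)$ defines an equivalence relation. It holds for \spinc--diffeomorphic manifolds by
\eqref{eq:phi}, and for manifolds related by one $Y^c$--surgery by Proposition \ref{prop:invariance}.
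So $(1)$ implies $(2)$.

Conversely, let $\psi$ be as in $(2)$. By Theorem \ref{th:realization}, it is induced by a
$Y$--sequence from $M$ to $M'$. Carry $\sigma$ along this sequence. We get a sequence of
$Y^c$--surgeries and \spinc--diffeomorphisms from $(M,\sigma)$ to $(M',\sigma'')$, for some $\sigma''$.
By Proposition \ref{prop:invariance},
$$\phi_{M',\sigma''}=\phi_{M,\sigma}\circ\psi^\sharp=\phi_{M',\sigma'} .$$
Lemma \ref{lem:identities} now gives $\sigma''=\sigma'$. This proves $(1)$, as well as the last
assertion of Theorem \ref{th:main}. \qed

\end{document}
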